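\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{fullpage,mathtools,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\bra}{\langle}{\rvert}
\DeclarePairedDelimiter{\ket}{\lvert}{\rangle}
\newcommand{\q}{\mathsf{q}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{The Heisenberg ground state from \textsf{q}-deformed Haldane--Shastry}
\author{Claude}
\date{Autonomous unpublished manuscript}

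\begin{abstract}
We determine the thermodynamic limit of the \textsf{q}-deformed Haldane--Shastry spin chain for every real $\q>1$. Its antiferromagnetic ground state is a \textsf{q}-Jastrow wave function, known in closed form. We prove that it converges to a ground state of the \emph{nearest-neighbour} Heisenberg \textsc{xxz} chain with $\Delta=(\q+\q^{-1})/2$. Bulk correlation functions agree up to $O(1/N)$, and the convergence holds in trace norm on the whole chain minus two boundary layers. An energy estimate that is uniform in $\q$ shows that the same wave function yields ground states of the isotropic Heisenberg chain when $\q\to1$ with $N\log\q\to\infty$.

The reason is that the multi-spin interactions of the model decay exponentially, and that in the bulk its Hamiltonians become conserved charges of the \textsc{xxz} chain. The chiral Hamiltonians become logarithms of the six-vertex transfer matrix, with the position along the chain as spectral parameter. Their sum becomes the winding number of that transfer matrix, and is quasilocally conjugate to the classical Ising chain. This also determines the limiting dynamics and thermal states. No Bethe equations are used.
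\end{abstract}

\maketitle

\section{Overview and main results}
\noindent
The ground state of the Haldane--Shastry chain \cite{Hal88,Sha88} can be written down in one line. That of the Heisenberg antiferromagnet requires solving Bethe equations. The usual bridge between the two models is Inozemtsev's elliptic chain \cite{Ino90} or its deformation \cite{KL24}, where the closed form is lost. We show that the Heisenberg ground state is already contained in the \textsf{q}-deformed Haldane--Shastry chain \cite{BGHP93,Ugl95,Lam18}, whose eigenvectors were found by Lamers, Pasquier and Serban \cite{LPS22}. For real $\q>1$ and large length $N$ this model
\begin{enumerate}
\item[i.] (\emph{ground state}) has the same ground state as the Heisenberg \textsc{xxz} chain, away from its two ends;
\item[ii.] (\emph{isotropic regime}) still has the Heisenberg ground-state energy density if $\q\to1$, as long as $N\log\q\to\infty$;
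\item[iii.] (\emph{Hamiltonians}) has exponentially decaying interactions, which converge to conserved charges of the \textsc{xxz} chain.
\end{enumerate}

The locality and the thermodynamics of the model were raised as open problems in \cite{Lam18}. The link with the Heisenberg chain known so far is a formal braid limit \cite[Lemma 1.3]{LPS22}, which gives up the roots of unity on which the exact solution rests. We know of no earlier result on the correlation functions of the infinite chain for finite real $\q>1$. In \S\ref{s:recap} we recall the model, in \S\ref{s:results} we state our results, and in \S\ref{s:plan} we describe the proofs.

\subsection{Recap of the \textsf{q}-deformed Haldane--Shastry chain}\label{s:recap}
The chain has $N$ spin-$1/2$ sites, with $N$ even. We write
\[
\eta\coloneqq\log\q>0,\qquad \epsilon\coloneqq\q^{-1},\qquad \Delta\coloneqq\cosh\eta,\qquad \omega\coloneqq\E^{2\pi\I/N}.
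\]
The crystal limit $\epsilon=0$ will be allowed too.

\subsubsection{Hamiltonians}
Let $\Pi$ be the orthogonal projector onto the \textsf{q}-singlet $\epsilon\ket{\uparrow\downarrow}-\ket{\downarrow\uparrow}$. At $\epsilon=0$ it equals $\chi\coloneqq\ket{\downarrow\uparrow}\bra{\downarrow\uparrow}$. The six-vertex \textit{R}-matrix is
\begin{equation}\label{eq:R}
\check R(u)\coloneqq1+\bigl(b(u)-1\bigr)\Pi,\qquad b(u)\coloneqq\frac{1-\epsilon^2u}{u-\epsilon^2}.
\end{equation}
Its inverse is $\check R(1/u)$, and it is unitary for $|u|=1$. Its logarithmic derivative involves a Poisson kernel:
\begin{equation}\label{eq:w}
\check R(u)^{-1}\,u\,\check R'(u)=-w(u)\,\Pi,\qquad
w(u)\coloneqq\frac{1-\epsilon^4}{(1-\epsilon^2u)(1-\epsilon^2/u)}=\sum_{n\in\mathbb Z}\epsilon^{2|n|}u^n .
\end{equation}
On the unit circle $0<w(u)\leq w(1)=\coth\eta$. A subscript $k$ on $\Pi$, $\chi$ or $\check R$ means that the operator acts on sites $k,k+1$.

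\begin{definition}
Let $\Pi^{\LL}_k(u_1,\dots,u_m)$ and $\Pi^{\RR}_k(u_1,\dots,u_m)$ be the operators $U^{-1}\,\Pi_k\,U$ with, respectively,
\[
U=\check R_{k+1}(u_1)\cdots\check R_{k+m}(u_m),\qquad U=\check R_{k-1}(u_1)\cdots\check R_{k-m}(u_m).
\]
For $\bullet\in\{\LL,\RR\}$ abbreviate $\Pi^\bullet_{k,r}\coloneqq\Pi^\bullet_k(\omega^{1-r},\omega^{2-r},\dots,\omega^{-1})$, so that $\Pi^\bullet_{k,1}=\Pi_k$. The two \emph{chiral} Hamiltonians and the \emph{full} Hamiltonian are
\begin{equation}\label{eq:Q}
Q^{\LL}\coloneqq\frac1N\sum_{k=1}^{N-1}\sum_{r=1}^{N-k}w(\omega^r)\,\Pi^{\LL}_{k,r},\qquad
Q^{\RR}\coloneqq\frac1N\sum_{k=1}^{N-1}\sum_{r=1}^{k}w(\omega^r)\,\Pi^{\RR}_{k,r},\qquad
Q\coloneqq Q^{\LL}+Q^{\RR}.
\end{equation}
\end{definition}

These are the Hamiltonians of \cite{LPS22}, rescaled to be extensive. In the notation of that paper, $S^{\LL}_{[i,j]}=[2]\,\Pi^{\LL}_{i,j-i}$, $S^{\RR}_{[i,j]}=[2]\,\Pi^{\RR}_{j-1,j-i}$ and $V(z_i,z_j)=w(z_i/z_j)/(\q^2-\q^{-2})$, where $[n]=\sinh(n\eta)/\sinh\eta$. Hence $Q^\bullet=(\q-\q^{-1})\,H^\bullet/[N]$. The antiferromagnet is $-Q$.

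\subsubsection{Spectrum and ground state}
A \emph{motif} is a subset $\mu\subset\{1,\dots,N-1\}$ without two consecutive elements. Let $s_i$ exchange the variables $z_i,z_{i+1}$, and consider the Hecke generators
\[
T_i\coloneqq\q-\frac{\q\,z_i-\q^{-1}z_{i+1}}{z_i-z_{i+1}}\,(1-s_i).
\]

\begin{theorem}[{\cite{Ugl95}, \cite[\S\S1.2.1--1.2.3]{LPS22}}]\label{thm:LPS}
The eigenvalues of $Q$ are labelled by motifs,
\begin{equation}\label{eq:E}
E(\mu)=\sum_{n\in\mu}\frac{(1-\epsilon^{2n})(1-\epsilon^{2(N-n)})}{1-\epsilon^{2N}}.
\end{equation}
The motif $\{1,3,\dots,N-1\}$ has multiplicity one. With $M=N/2$, the component of its eigenvector with down spins at $i_1<\dots<i_M$ is
\begin{equation}\label{eq:Jastrow}
(T_{i_1-1}\cdots T_1)\cdots(T_{i_M-1}\cdots T_M)\ z_1\cdots z_M\!\!\prod_{1\leq m<n\leq M}\!\!(\q z_m-\q^{-1}z_n)(\q^{-1}z_m-\q z_n)\ \Big|_{z_j=\omega^j}.
\end{equation}
\end{theorem}

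This is stated there for generic $\q$. It extends by continuity to all $\q>1$, since the component with $i_m=m$ never vanishes. The statements about the spectrum extend to $\epsilon=0$ as well. We write $\ket{\Psi_N}$ for the \textsf{q}-Jastrow vector \eqref{eq:Jastrow}, normalised to length one.

\begin{corollary}
The largest eigenvalue of $Q$ is simple, has eigenvector $\ket{\Psi_N}$, and equals
\begin{equation}\label{eq:Emax}
E_{\max}=\frac N2\coth(N\eta)-\frac1{\sinh2\eta}.
\end{equation}
All other eigenvalues are at most $E_{\max}-\tanh\eta$.
\end{corollary}
\begin{proof}
The summand of \eqref{eq:E} equals $a_n+a_{n+1}$, where
\[
a_k\coloneqq\frac1{1-\epsilon^{2N}}\biggl(\frac{1+\epsilon^{2N}}2-\frac{\epsilon^{2k}+\epsilon^{2(N+1-k)}}{1+\epsilon^2}\biggr),\qquad1\leq k\leq N.
\]
This sequence is concave, with $a_1=a_N=\frac12\tanh\eta$, and its sum is \eqref{eq:Emax}. The pairs $\{n,n+1\}$ with $n\in\mu$ are disjoint. They cover all sites if $\mu=\{1,3,\dots,N-1\}$, and miss at least two sites otherwise.
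\end{proof}

\subsection{Thermodynamic limit}\label{s:results}
View the sites $1,\dots,N$ as part of $\mathbb Z$. Let $\A_I$ be the algebra of observables on a finite interval $I\subset\mathbb Z$, and $\A$ the norm completion of their union. For $I\subset[1,N]$ let $d(I)$ be the distance from $I$ to $\{1,N\}$.

\subsubsection{Ground state}
The Heisenberg antiferromagnet is $H^{\textsc{xxz}}=\sum_kh_k$ with
\begin{equation}\label{eq:xxz}
h_k\coloneqq\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1}+\Delta\,\sigma^z_k\sigma^z_{k+1}
=\Delta\,(1-4\,\Pi_k)-\sinh\eta\ (\sigma^z_k-\sigma^z_{k+1}).
\end{equation}
A state $\rho$ on $\A$ is a \emph{ground state} if $\rho(A^*[H^{\textsc{xxz}},A])\geq0$ for all local $A$. For $\Delta>1$ there are exactly two pure ground states that are periodic under translations (Proposition~\ref{prop:xxz}). We denote them by $\langle\,\cdot\,\rangle_\pm$. They are exchanged by the shift. Our main result is

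\begin{theorem}\label{thm:main}
For every $\q>1$ there are $C,c>0$ such that for all even $N$, all intervals $I\subset[1,N]$ and all $A\in\A_I$,
\begin{equation}\label{eq:main}
\bigl|\bra{\Psi_N}A\ket{\Psi_N}-\langle A\rangle_+\bigr|\leq C\,\|A\|\biggl(\frac{\sqrt{|I|}}N+\E^{-c\,d(I)}\biggr).
\end{equation}
\end{theorem}

\begin{remarks}
\textbf{i.}~Every local correlation function in the bulk converges to its Heisenberg value, with error $O(1/N)$. Integral formulas for these values are given in \cite{JM95,KMT00}; we do not use them.

\textbf{ii.}~The interval may be almost the whole chain. After tracing out $m$ sites at each end, the density matrix of \eqref{eq:Jastrow} is within $C(N^{-1/2}+\E^{-cm})$ of the Heisenberg one in trace norm. So the agreement extends to nonlocal observables.

\textbf{iii.}~The \textsf{q}-deformed Haldane--Shastry antiferromagnet has N\'eel order for every $\q>1$. This follows from the corresponding theorem for the \textsc{xxz} chain \cite{ADW20}, see the end of \S\ref{s:xxz}.

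\textbf{iv.}~As an illustration, expand $\ket{\Psi_N}$ to first order in $\epsilon$ around $\ket{\downarrow\uparrow\downarrow\uparrow\cdots}$. Exchanging the spins at $k,k+1$ has amplitude $-\epsilon$ for odd $k$ and $-\epsilon\,\omega^{-1}$ for even $k$. In the Heisenberg chain both amplitudes are $-\epsilon$.
\end{remarks}

\subsubsection{Isotropic regime}
The constants in \eqref{eq:main} depend on $\q$. For the energy we have a bound with absolute constants. By \eqref{eq:xxz}, minimising the Heisenberg energy density means maximising the density of \textsf{q}-singlets. Set
\begin{equation}\label{eq:xi}
\xi(u)\coloneqq\sum_{n\in\mathbb Z}\frac{u^n}{1+\q^{2|n|}},\qquad p_\q\coloneqq\xi(1)\tanh\eta,\qquad p_1\coloneqq\lim_{\q\to1}p_\q=\log2 .
\end{equation}
Then $\Delta(1-4p_\q)$ is the known ground-state energy per site \cite{Hul38,YY66}.

\begin{theorem}\label{thm:energy}
{\normalfont\textbf{i.}}~For all $\q>1$ and all even $N$,
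\begin{equation}\label{eq:energy}
(N-1)\,p_\q-9\sqrt{N\coth\eta}\ \leq\ \sum_{k=1}^{N-1}\bra{\Psi_N}\Pi_k\ket{\Psi_N}\ \leq\ \Bigl\|\sum_{k=1}^{N-1}\Pi_k\Bigr\|\ \leq\ (N-1)\,p_\q+1 .
\end{equation}

{\normalfont\textbf{ii.}}~Let $\q_N\to\q\in[1,\infty)$ with $N\log\q_N\to\infty$. Average the expectation value of each local observable in $\ket{\Psi_N}$ over its translates inside the chain. Then every limit point is a ground state of the Heisenberg chain with $\Delta=(\q+\q^{-1})/2$. This includes the isotropic chain, $\q=1$.
\end{theorem}

Some condition on $\q_N$ is necessary. If one sets $\q=1$ first, the singlet density tends to $\frac14\bigl(1+3\,\mathrm{Si}(\pi)/\pi\bigr)=0.6921\ldots$ \cite{GV87}, whereas $\log2=0.6931\ldots$ A deformation of size $\q-1\gg1/N$ removes this well-known discrepancy between the two ground states.

\subsubsection{Hamiltonians}
\begin{definition}
For $B\in\A$ we write $B=O_k(a)$ if $\|B\|\leq Ca$ and, for each $m\geq0$, $B$ is within $Ca\,\E^{-cm}$ of an operator supported within distance $m$ of site $k$. We use the same notation on rings. For $1\leq k\leq N$ we abbreviate $\kappa_k\coloneqq N^{-1}+\E^{-c\,d(\{k\})}$.
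\end{definition}

Here and below $C,c>0$ may change from line to line. They never depend on the length of the chain or on positions in it.

Let $P$ be the permutation and $R=P\check R$. On a ring of $L$ sites, the homogeneous six-vertex transfer matrix and its logarithmic derivative are
\begin{equation}\label{eq:tau}
\tau(u)\coloneqq\tr_aR_{aL}(u)\cdots R_{a1}(u),\qquad X_L(u)\coloneqq-\tau(u)^{-1}\,u\,\tau'(u).
\end{equation}
The $\tau(u)$ commute by the Yang--Baxter equation, and $X_L(1)=\coth\eta\,\sum_k\Pi_k$. So $X_L(u)$ generates the conserved charges of the Heisenberg chain. For $|u|=1$ we will find a translation-invariant formal sum $X(u)$ of hermitian terms $O_k(1)$, $k\in\mathbb Z$, such that $[X_L(u),A]\to[X(u),A]$ for local $A$. Set
\[
\N\coloneqq\int_0^1X(\E^{2\pi\I t})\,\D t .
\]

\begin{theorem}\label{thm:ham}
Fix $\q>1$. Let $B=O_k(1)$ with $1\leq k\leq N$, and put $x=k/N$.

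{\normalfont\textbf{i.}~(Locality)} $Q^{\LL}$ and $Q^{\RR}$ are sums over $1\leq l<N$ of terms $O_l(1)$.

{\normalfont\textbf{ii.}~(Heisenberg charges)} Up to errors of norm at most $C\kappa_k$,
\[
[Q^{\LL},B]\approx\int_0^{1-x}\![X(\E^{2\pi\I t}),B]\,\D t,\qquad
[Q^{\RR},B]\approx\int_{1-x}^{1}[X(\E^{2\pi\I t}),B]\,\D t,\qquad[Q,B]\approx[\N,B].
\]

{\normalfont\textbf{iii.}~(Dynamics)} Let $\iota_t$ be the time evolution of the classical Ising chain $\sum_l\chi_l$. There is an automorphism $\gamma$ of $\A$, independent of $N$ and $B$ and commuting with translations, such that $\gamma^{\pm1}$ preserve the property of being $O_l(1)$ and
\[
\bigl\|\E^{\I tQ}B\,\E^{-\I tQ}-\gamma\circ\iota_t\circ\gamma^{-1}(B)\bigr\|\leq C\,|t|\,\kappa_k,\qquad t\in\mathbb R .
\]

{\normalfont\textbf{iv.}~(Thermal states)} Let $\beta\in\mathbb R$. Seen from a site whose distance to both ends diverges, the Gibbs state $\E^{-\beta Q}/\tr\E^{-\beta Q}$ converges to $\rho_\beta\circ\gamma^{-1}$, where $\rho_\beta$ is the Gibbs state of the Ising chain.
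\end{theorem}

We do not treat $|\q|=1$, or the crossover in which $N\log\q$ stays bounded. For $\q_N\to1$ we identify the limit points as ground states, but do not prove convergence.

\subsection{Plan of proofs: maximum principle and winding number}\label{s:plan}
Each term of \eqref{eq:Q} is built from a monodromy matrix, which is unitary when its spectral parameters lie on the unit circle. We apply the maximum principle to it twice.

The first application uses crossing symmetry and bounds the logarithmic derivative from above. It is an operator version of the inversion relation \cite{Str79,Bax82}. By \eqref{eq:Emax} the \textsf{q}-Jastrow vector almost saturates this bound, which gives Theorem~\ref{thm:energy}.

The second application shows that a spin transported by \textit{R}-matrices forgets its starting point exponentially fast. The slowly varying parameters $\omega^{-r}$ may then be treated as locally constant, which produces $X(u)$. Quasilocality of such charges in the Hilbert--Schmidt norm is known from \cite{IMP15,IQDB16}; we need the operator norm. In the language of \cite{IQDB16}, $\N$ counts Bethe strings.

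On a ring $\N$ is a winding number, so its spectrum is integral for all $\q$. It can therefore be transported to the crystal limit by a quasi-adiabatic flow \cite{HW05,BMNS12}, which gives $\gamma$. We use the form of the generator that is familiar for integer spectra from \cite{ADHH17}. Dressed domain-wall numbers, and their fate in integrable chains, are discussed in \cite{EFKN17}. Finally, the dressed spins $\gamma(\sigma^z_k)$ commute with $Q$ up to $O(\kappa_k)$. The gap of $Q$ forces them to have almost sharp values in $\ket{\Psi_N}$, and Theorem~\ref{thm:main} follows.

\subsection{Outline}
The identities and standard results that we need are collected in \S\ref{s:setup}. In \S\ref{s:proofs} we prove Theorem~\ref{thm:energy} (\S\ref{s:energy}), Theorem~\ref{thm:ham} (\S\S\ref{s:local}--\ref{s:ising}) and Theorem~\ref{thm:main} (\S\S\ref{s:xxz}--\ref{s:final}). Appendix~\ref{s:app} contains one matrix computation.

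\section{Algebraic and analytic setup}\label{s:setup}

\subsection{Monodromy matrix}
Let $f=\epsilon(u-1)/(u-\epsilon^2)$ and $g=(1-\epsilon^2)/(u-\epsilon^2)$, and write $\bar f,\bar g$ for their values at $1/u$. As matrices in the auxiliary space $a$,
\begin{equation}\label{eq:blocks}
R(u)=\begin{pmatrix}\diag(1,f)&g\,\sigma^-\\u\,g\,\sigma^+&\diag(f,1)\end{pmatrix},\qquad
R(u)^{-1}=\begin{pmatrix}\diag(1,\bar f)&u^{-1}\bar g\,\sigma^-\\\bar g\,\sigma^+&\diag(\bar f,1)\end{pmatrix}.
\end{equation}
Given $u_1,\dots,u_m$, set $\M(x)\coloneqq R_{am}(xu_m)\cdots R_{a1}(xu_1)$ and $\M\coloneqq\M(1)$. Regard $a$ as site $0$. Then $\M$ equals $\check R_{m-1}(u_m)\cdots\check R_0(u_1)$ followed by the cyclic permutation that takes site $m$ to site $0$. Together with \eqref{eq:w} this gives
\begin{gather}
\Pi^{\RR}_m(u_m,\dots,u_1)=\M^{-1}\,\Pi_{a,m+1}\,\M,\label{eq:stair}\\
-\M^{-1}\M'(1)=\sum_{l=1}^mw(u_l)\,\Pi^{\RR}_{l-1}(u_{l-1},\dots,u_1).\label{eq:logder}
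\end{gather}

Let $\epsilon>0$. Since $f(\epsilon^2u)=1/\bar f$, the matrices \eqref{eq:blocks} obey the crossing relation
\[
R(\epsilon^2u)=f(\epsilon^2u)\,J\,\bigl(R(u)^{-1}\bigr)^{t_a}J^{-1},\qquad J=\begin{pmatrix}0&1\\-\epsilon&0\end{pmatrix}_{\!a},
\]
where $t_a$ is transposition in $a$. Entries at different sites commute. Writing $U_{ij}$ for the entries of $\M(x)^{-1}$, we therefore get
\begin{equation}\label{eq:crossing}
\M(\epsilon^2x)=\prod_{l=1}^mf(\epsilon^2xu_l)\ \begin{pmatrix}U_{22}&-\q\,U_{12}\\-\epsilon\,U_{21}&U_{11}\end{pmatrix}.
\end{equation}

On the ring let $\bar\tau(u)$ be the trace over $a$ of the inverse of the monodromy matrix in \eqref{eq:tau}. For $|u|=1$ it equals $\tau(u)^*$, and by \eqref{eq:crossing} it is proportional to $\tau(\epsilon^2u)$. Hence \emph{all $\tau(u)$ and $\bar\tau(u)$ are diagonal in one orthonormal basis}. The commutation relations behind this persist at $\epsilon=0$ by continuity.

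Let $\Theta$ reflect the chain or ring and flip all spins. On two sites it preserves $\Pi$, so it exchanges the labels $\LL$ and $\RR$. Flipping both spins turns $R(u)$ into $R(1/u)^{-1}$. Thus
\begin{equation}\label{eq:Theta}
\Theta\,Q^{\RR}\,\Theta^{-1}=Q^{\LL},\qquad\Theta\,\tau(u)\,\Theta^{-1}=\bar\tau(1/u).
\end{equation}

\subsection{Adjoint action}\label{s:adjoint}
Use the basis $e^0=1$, $e^1=\sigma^+$, $e^2=\ket\uparrow\bra\uparrow$, $e^3=\sigma^-$ for operators on the auxiliary space. Define a $4\times4$ matrix $\mathbb A_k(u)$, with entries acting on site $k$, by
\[
R_{ak}(u)^{-1}\,e^\alpha_a\,R_{ak}(u)=\sum_{\beta=0}^3\mathbb A_k(u)_{\alpha\beta}\,e^\beta_a,\qquad\mathbb A_k(u)=\begin{pmatrix}1&0\\ *&\mathbb B_k(u)\end{pmatrix}.
\]
Conjugation by $\M$ is described by $\mathbb A_m(u_m)\cdots\mathbb A_1(u_1)$. The nonzero entries in its last three columns are those of
\begin{equation}\label{eq:Bprod}
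\mathbb B_m(u_m)\cdots\mathbb B_1(u_1).
\end{equation}
The following is checked in Appendix~\ref{s:app}.

\begin{lemma}\label{lem:B}
The $3\times3$ block $\mathbb B(u)$ is $(1-u)/\bigl((u-\epsilon^2)(1-\epsilon^2u)\bigr)$ times a polynomial in $u$ and $\epsilon$. At $\epsilon=0$ we have $\mathbb B_2(u_2)\,\mathbb B_1(u_1)=0$. For $0<\epsilon<1$ and $S=\diag(\epsilon,\sqrt{1+\epsilon^2},1)$, the operator $S\,\mathbb B(u)\,S^{-1}$ on $\mathbb C^3\otimes\mathbb C^2$ is unitary when $|u|=\q$.
\end{lemma}

\subsection{Quasilocal dynamics}
If $B=O_k(a)$ and $B'=O_l(a')$, then
\begin{equation}\label{eq:comm}
\|[B,B']\|\leq C\,a\,a'\,\E^{-c|k-l|}.
\end{equation}
So the commutator of $B$ with a formal sum of terms $O_l(1)$ converges absolutely. Moreover $B$ is a sum of operators supported on $[k-m,k+m]$ with norms at most $Ca\,\E^{-cm}$. Identities between such commutators therefore extend from local operators to $B$.

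Label the sites of the ring by $-L/2<k\leq L/2$, so that its observables lie in $\A$. We use the Lieb--Robinson bound in the following standard form.

\begin{lemma}[{see \cite[\S\S3--4]{NSY19}}]\label{lem:LR}
Let $h_{L,k}(s)$ be hermitian operators on the ring, continuous in $s\in[0,s_0]$ and $O_k(1)$ uniformly in $L$ and $s$. Suppose that they converge in norm as $L\to\infty$ for fixed $k$ and $s$. Let $U_L$ solve $\partial_sU_L=\I\sum_kh_{L,k}\,U_L$ with $U_L(0)=1$.

{\normalfont\textbf{i.}}~For local $A$ the operators $U_L^{\pm1}A\,U_L^{\mp1}$ converge in norm. The limits extend to mutually inverse automorphisms of $\A$, strongly continuous in $s$.

{\normalfont\textbf{ii.}}~If $A\in\A_I$, these operators and their limits are within $C\|A\|\E^{-cm}$ of operators supported within distance $m$ of $I$. The constants do not depend on $L$, $s$ or the interval $I$.
\end{lemma}

The length of $I$ does not enter because the prefactor in the Lieb--Robinson bound is $\sum\E^{-c\,\mathrm{dist}(k,l)}$, taken over $k\in I$ and $l$ at distance more than $m$ from $I$. In one dimension this is at most $C\E^{-cm}$. Part (i) follows from part (ii), Duhamel's formula and dominated convergence.

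We also use four facts from \cite{BR97}. A translation-invariant state is a ground state of a translation-invariant finite-range interaction if and only if it minimises the energy density (Theorem 6.2.58). The ground states form a face of the set of states (Theorem 5.3.37). Limit points of \textsc{kms} states of strongly convergent dynamics are \textsc{kms} states of the limit (Proposition 5.3.25). Finally, a chain with bounded finite-range interactions has one \textsc{kms} state at each finite $\beta$ (Theorem 6.2.47).

\section{Derivations}\label{s:proofs}

\subsection{Heisenberg energy of the \textsf{q}-Jastrow state}\label{s:energy}
In this subsection $0<\epsilon<1$.

\subsubsection{An operator inequality}
The function
\[
\psi(u)\coloneqq\tfrac12\log|u|-\operatorname{Re}\sum_{n\geq1}\frac{u^n+\epsilon^{2n}u^{-n}}{n\,(1+\q^{2n})}
\]
is harmonic for $\epsilon^4<|u|<\epsilon^{-2}$. Comparing Fourier series shows that it equals $\log|u-\epsilon^2|$ on $|u|=1$, and $\log|\epsilon(u-1)|$ on $|u|=\epsilon^2$. For $\epsilon^2<|u|<\epsilon^{-2}$ set
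\[
\varphi(u)\coloneqq\psi(u)-\log|u-\epsilon^2|=-\tfrac12\log|u|+\operatorname{Re}\sum_{n\geq1}\frac{u^{-n}-u^n}{n\,(1+\q^{2n})}.
\]
Write $u^*$ for the complex conjugate. Then
\begin{equation}\label{eq:phi}
\varphi(1/u^*)=-\varphi(u),\qquad\text{and}\qquad\varphi(\E^{-s}u)=s\,\xi(u)+O(s^2)\quad\text{if }|u|=1 .
\end{equation}

\begin{proposition}\label{prop:bound}
Let $|u_1|=\dots=|u_m|=1$ and $C_\q\coloneqq\log(1+\q)/(2\eta)$. Then
\begin{gather}
\log\|\M(x)\|\leq\sum_{l=1}^m\varphi(xu_l)-C_\q\log|x|,\qquad\epsilon^2<|x|\leq1,\label{eq:norm}\\
\sum_{l=1}^mw(u_l)\,\Pi^{\RR}_{l-1}(u_{l-1},\dots,u_1)\leq\sum_{l=1}^m\xi(u_l)+C_\q .\label{eq:opineq}
\end{gather}
\end{proposition}
\begin{proof}
The operator $\prod_l(xu_l-\epsilon^2)\,\M(x)$ is a polynomial in $x$. Hence
\[
F(x)\coloneqq\log\Bigl\|\prod_l(xu_l-\epsilon^2)\,\M(x)\Bigr\|-\sum_l\psi(xu_l)
\]
is subharmonic near the annulus $\epsilon^2\leq|x|\leq1$. On the outer circle $F=0$ by unitarity. On the inner circle we use \eqref{eq:crossing} and $(u-\epsilon^2)f(u)=\epsilon(u-1)$. The $U_{ij}$ are entries of a unitary, so the diagonal part of the matrix in \eqref{eq:crossing} has norm at most $1$, and its antidiagonal part at most $\q$. Thus $F\leq\log(1+\q)$ there. The maximum principle gives $F(x)\leq-C_\q\log|x|$, which is \eqref{eq:norm}.

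Let $Y$ be the hermitian operator \eqref{eq:logder}. Then $\M(\E^{-s})=\M\,(1+sY)+O(s^2)$ with $\M$ unitary. So $s^{-1}\log\|\M(\E^{-s})\|$ tends to the largest eigenvalue of $Y$ as $s\downarrow0$. Now \eqref{eq:opineq} follows from \eqref{eq:norm} and \eqref{eq:phi}.
\end{proof}

\subsubsection{Saturation}
\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Write $\vartheta=\tanh\eta$, and $\langle\,\cdot\,\rangle$ for expectation values in $\ket{\Psi_N}$. Note that $\vartheta\,C_\q\leq(1+\log2)/2<0.85$, and that $p_\q\leq\vartheta\,w(1)=1$. The last inequality in \eqref{eq:energy} follows from \eqref{eq:opineq} with all $u_l=1$. For the first one, consider the deficits
\[
\delta_{k,r}\coloneqq\xi(\omega^r)-w(\omega^r)\,\langle\Pi^{\RR}_{k,r}\rangle,\qquad1\leq r\leq k\leq N-1 .
\]

\textit{Step i. The total deficit.} The function $y\mapsto1/(1+\q^{2y})$ is decreasing and convex on $[0,\infty)$, with integral $\log2/(2\eta)$. Comparing sums with integrals gives
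\[
\xi(1)\geq\frac{\log2}\eta,\qquad\sum_{r=0}^{N-1}\xi(\omega^r)=\sum_{n\in\mathbb Z}\frac N{1+\q^{2N|n|}}\leq\frac N2+\frac{\log2}\eta .
\]
Since $\xi(\omega^r)=\xi(\omega^{N-r})$, it follows that $\sum_{r=1}^{N-1}(N-r)\,\xi(\omega^r)\leq N^2/4$. The eigenvalue $E_{\max}$ is simple, so \eqref{eq:Theta} gives $\langle Q^{\RR}\rangle=E_{\max}/2$. By \eqref{eq:Emax},
\[
\sum_{k,r}\delta_{k,r}\leq\frac{N^2}4-\frac N2\,E_{\max}\leq\frac N{2\sinh2\eta}.
\]

\textit{Step ii. Removing the long-range terms.} Fix $1\leq m<N$, and group the terms by the starting site $i=k-r+1$ of the transported spin. For given $i$, the sum of $w(\omega^r)\,\Pi^{\RR}_{k,r}$ over $r>m$ is a translate of the left-hand side of \eqref{eq:opineq} with $u_l=\omega^{-m-l}$, conjugated by the unitary $\check R_{i+m-1}(\omega^{-m})\cdots\check R_i(\omega^{-1})$. The corresponding deficits thus add up to at least $-C_\q$. Since $\vartheta/(2\sinh2\eta)\leq1/4$, we obtain
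\begin{equation}\label{eq:short}
\vartheta\sum_{r=1}^m\sum_{k=r}^{N-1}\delta_{k,r}\leq1.1\,N .
\end{equation}

\textit{Step iii. The short-range terms.} Let $r\leq m$. All \textit{R}-matrices in $\Pi^{\RR}_{k,r}$ except $\check R_{k-1}(\omega^{1-r})$ commute with $\Pi_k$. The commutator of two orthogonal projectors has norm at most $1/2$, and $|b'|=w\leq1/\vartheta$ on the unit circle. Hence
\[
\|\Pi^{\RR}_{k,r}-\Pi_k\|\leq\tfrac12\,|b(\omega^{1-r})-1|\leq\frac{\pi m}{N\vartheta}.
\]
Similarly,
\[
\vartheta\,\bigl(\xi(1)-\xi(\omega^r)\bigr)\leq\vartheta\,\frac{4\pi m}N\sum_{n\geq1}n\,\epsilon^{2n}=\frac{\pi m\,\vartheta}{N\sinh^2\eta}\leq\frac{\pi m}{N\vartheta}.
\]
As $\vartheta\,w\leq1$, we get $\vartheta\,\delta_{k,r}\geq p_\q-\langle\Pi_k\rangle-2\pi m/(N\vartheta)$. Insert this in \eqref{eq:short}, and add the missing terms $p_\q-\langle\Pi_k\rangle\leq1$ with $k<r$, of which there are fewer than $m^2/2$. After dividing by $m$,
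\[
\sum_{k=1}^{N-1}\bigl(p_\q-\langle\Pi_k\rangle\bigr)\leq\frac{1.1\,N}m+\frac m2+\frac{2\pi m}\vartheta .
\]
If $N\vartheta\geq1$, take $m=\lfloor\sqrt{N\vartheta}\rfloor\geq\frac12\sqrt{N\vartheta}$. The right-hand side is then at most $(2.7+2\pi)\sqrt{N/\vartheta}<9\sqrt{N/\vartheta}$. If $N\vartheta<1$, the left-hand side is at most $N\leq\sqrt{N/\vartheta}$. This proves part (i).

The upper bound in \eqref{eq:energy} shows that $\rho(\Pi_0)\leq p_\q$ for every translation-invariant state $\rho$. By continuity this holds at $\q=1$ too. The limit points in part (ii) are translation invariant, and attain this value because $N\tanh\log\q_N\to\infty$. They minimise the energy density, so they are ground states.
\end{proof}

\subsection{Locality}\label{s:local}
From now on we fix $\epsilon_0<1$. Except in \S\ref{s:xxz}, all constants are uniform in $\epsilon\in[0,\epsilon_0]$.

\subsubsection{Loss of memory}
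\begin{proposition}\label{prop:decay}
The product \eqref{eq:Bprod} has norm at most $C\E^{-cm}$. This holds for all $u_l$ in a fixed complex neighbourhood of the unit circle, and all $\epsilon$ in a fixed complex neighbourhood of $[0,\epsilon_0]$.
\end{proposition}
\begin{proof}
First fix $0<\epsilon<1$ and let $|u_l|=1$. Let $F(x)$ be an entry of \eqref{eq:Bprod} with each $u_l$ replaced by $xu_l$. By Lemma~\ref{lem:B}, $F$ is holomorphic on the annulus $\epsilon\leq|x|\leq\q$ and divisible by $\prod_l(1-xu_l)$. On the outer circle $\|F\|\leq\|S\|\,\|S^{-1}\|$, whatever $m$ is.

The same bound holds on the inner circle. Indeed, $\M(x)^*=\M(1/x^*)^{-1}$, and taking adjoints permutes $e^1,e^2,e^3$. So $F(x)^*$ is an entry of the same product at $1/x^*$.

Let $G$ be the Green function of the annulus with pole at $1$. It vanishes on the boundary and is positive inside. The function $\log\|F(x)\|+\sum_lG(xu_l)$ is subharmonic, since the zeros of $F$ cancel the poles. The maximum principle at $x=1$ gives
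\[
\|F(1)\|\leq\|S\|\,\|S^{-1}\|\,\exp\Bigl(-m\min_{|u|=1}G(u)\Bigr).
\]
So for each $\epsilon\in[0,\epsilon_0]$ there is an $m$ for which \eqref{eq:Bprod} has norm at most $1/4$ whenever all $|u_l|=1$; at $\epsilon=0$ take $m=2$. By continuity the norm is at most $1/2$ on a complex neighbourhood of these parameters. Splitting a long product into blocks of length $m$ gives exponential decay there. Finitely many such neighbourhoods cover $[0,\epsilon_0]$.
\end{proof}

Consider the increments
\[
D^\bullet_{k,m}(u_1,\dots,u_m)\coloneqq\Pi^\bullet_k(u_1,\dots,u_m)-\Pi^\bullet_k(u_1,\dots,u_{m-1}),
\]
which are supported within distance $m+1$ of $k$.

\begin{lemma}\label{lem:D}
On the neighbourhoods of Proposition~\ref{prop:decay} we have $\|D^\bullet_{k,m}\|\leq C\E^{-cm}$. For $|u_l|=1$ and $\epsilon\in[0,\epsilon_0]$, the first derivatives with respect to $\epsilon$ and each $u_l$ obey the same bound.
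\end{lemma}
\begin{proof}
By the symmetry $\Theta$ it suffices to take $\bullet=\RR$. Expand $\Pi^{\RR}_k(u_1,\dots,u_{m-1})$ in the basis $e^\beta$ at its leftmost site $k-m+1$. By \eqref{eq:stair} and \S\ref{s:adjoint}, the coefficients with $\beta\neq0$ are entries of a product of $m-1$ matrices $\mathbb B$, multiplied by bounded operators at site $k+1$ and summed. So their norms are at most $C\E^{-cm}$. The term with $\beta=0$ commutes with $\check R_{k-m}(u_m)$, and hence drops out of $D^{\RR}_{k,m}$. The derivatives are bounded by Cauchy's estimate.
\end{proof}

For $|u|=1$ we can therefore define the hermitian operators
\[
\pi^\bullet_k(u)\coloneqq\Pi_k+\sum_{m\geq1}D^\bullet_{k,m}(u,\dots,u).
\]
Both $\pi^\bullet_k(u)$ and its derivatives in $u$ and $\epsilon$ are $O_k(1)$. We set $X(u)\coloneqq w(u)\sum_{k\in\mathbb Z}\pi^{\RR}_k(u)$.

\subsubsection{Heisenberg charges}
\begin{proposition}\label{prop:ring}
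For large $L$ we have, in norm and on the neighbourhoods of Proposition~\ref{prop:decay},
\begin{equation}\label{eq:ring}
\bar\tau(u)\,\tau(u)=1+O(\E^{-cL}),\qquad X_L(u)=w(u)\sum_k\Pi^{\RR}_k(\underbrace{u,\dots,u}_{L-2})+O(\E^{-cL}).
\end{equation}
The errors vanish at $\epsilon=0$. For $\epsilon\in[0,\epsilon_0]$, $|u|=1$ and local $A$,
\begin{equation}\label{eq:LR}
\lim_{L\to\infty}[X_L(u),A]=[X(u),A]=w(u)\sum_{k\in\mathbb Z}\,[\pi^{\LL}_k(1/u),A].
\end{equation}
\end{proposition}
\begin{proof}
Let $Y,Z$ be $2\times2$ matrices with operator entries. The map $e\mapsto Y e\,Z$ on numerical $2\times 2$ matrices has trace $\tr Y\,\tr Z$. Hence
\[
\bar\tau\,\tau=\tr(\mathbb A_L\cdots\mathbb A_1)=1+\tr(\mathbb B_L\cdots\mathbb B_1),
\]
and Proposition~\ref{prop:decay} gives the first claim. In particular $\tau(u)$ is invertible.

Let $\mathbb A'_k$ be the matrix of $e\mapsto R_{ak}^{-1}\,e\,uR'_{ak}$. Entries at different sites commute, so the trace is cyclic, and
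\[
\bar\tau\,u\tau'=\sum_k\tr\bigl(\mathbb A'_{k+1}\,\mathbb A_k\,\mathbb A_{k-1}\cdots\mathbb A_{k-L+2}\bigr).
\]
In each trace the diagonal entries with $\beta\neq0$ are $O(\E^{-cL})$. By \eqref{eq:w} and \eqref{eq:stair}, the remaining entry is the coefficient of $e^0_a$ in $-w(u)\,\Pi^{\RR}_k(u,\dots,u)$, with $L-1$ arguments and with $a$ as its leftmost site. By Lemma~\ref{lem:D}, dropping the last argument changes this operator by $O(\E^{-cL})$, after which it no longer acts on $a$. Multiplying by $-(\bar\tau\tau)^{-1}$ gives the second claim. At $\epsilon=0$ all errors vanish, by Lemma~\ref{lem:B} and because $\check R$ is diagonal.

The first equality in \eqref{eq:LR} follows. For the second, differentiate the first relation in \eqref{eq:ring} using Cauchy's estimate. All operators involved commute, so $\bar\tau^{-1}u\bar\tau'=X_L(u)+O(\E^{-cL})$. By \eqref{eq:Theta} the left-hand side equals $\Theta\,X_L(1/u)\,\Theta^{-1}$. Now apply $\Theta$ to \eqref{eq:ring} at $1/u$, and use $w(1/u)=w(u)$.
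\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham} (i) and (ii)]
The $m$th argument of $\Pi^\bullet_{l,r}$ is within $2\pi m/N$ of $\omega^{-r}$. By Lemma~\ref{lem:D}, the $m$th increments of $\Pi^\bullet_{l,r}$ and $\pi^\bullet_l(\omega^{-r})$ differ by at most $Cm^2\E^{-cm}/N$ for $m<r$. For $m\geq r$ only the second operator has an increment. Hence
\[
\Pi^\bullet_{l,r}=\pi^\bullet_l(\omega^{-r})+O_l\bigl(N^{-1}+\E^{-cr}\bigr).
\]
The sums over $r$ in \eqref{eq:Q} now become Riemann sums. With
\[
n^\bullet_l(y)\coloneqq\int_0^yw(\E^{2\pi\I t})\,\pi^\bullet_l(\E^{-2\pi\I t})\,\D t
\]
we find
\[
Q^{\RR}=\sum_{l=1}^{N-1}\Bigl(n^{\RR}_l\bigl(\tfrac lN\bigr)+O_l\bigl(\tfrac1N\bigr)\Bigr),\qquad
Q^{\LL}=\sum_{l=1}^{N-1}\Bigl(n^{\LL}_l\bigl(1-\tfrac lN\bigr)+O_l\bigl(\tfrac1N\bigr)\Bigr).
\]
This proves (i).

Take the commutator with $B=O_k(1)$ and use \eqref{eq:comm}. Dropping the error terms and replacing $l/N$ by $x$ costs at most $C\sum_l(1+|l-k|)\,\E^{-c|l-k|}/N\leq C/N$. Extending the sums to all $l\in\mathbb Z$ costs at most $C\E^{-c\,d(\{k\})}$. By the definition of $X$, the result for $Q^{\RR}$ is $\int_0^x[X(\E^{-2\pi\I t}),B]\,\D t$. By \eqref{eq:LR}, the result for $Q^{\LL}$ is $\int_0^{1-x}[X(\E^{2\pi\I t}),B]\,\D t$. These two arcs are complementary, which proves (ii).
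\end{proof}

\subsection{Conjugation to the Ising chain}\label{s:ising}
For large $L$ define
\[
\N_L\coloneqq\int_0^1X_L(\E^{2\pi\I t})\,\D t=-\frac1{2\pi\I}\oint_{|u|=1}\tau(u)^{-1}\,\D\tau(u).
\]
In the common orthonormal eigenbasis, its entries are minus the winding numbers of the eigenvalues of $\tau(u)$. So $\N_L$ is hermitian and $\E^{2\pi\I\N_L}=1$. At $\epsilon=0$ it equals $\sum_k\chi_k$.

Distribute the error in \eqref{eq:ring} equally over the sites. This writes $\N_L$ as a sum of translates of one hermitian term. These terms and their $\epsilon$-derivatives are $O_k(1)$, the derivative of the error being bounded by Cauchy's estimate. As $L\to\infty$ they converge to $n_k\coloneqq n^{\RR}_k(1)$ and $\partial_\epsilon n_k$.

\begin{proposition}\label{prop:gamma}
There are automorphisms $\gamma=\gamma_\epsilon$ of $\A$, strongly continuous in $\epsilon\in[0,\epsilon_0]$ and commuting with translations, with $\gamma_0=\mathrm{id}$ and the following properties.

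{\normalfont\textbf{i.}}~$\gamma^{\pm1}$ obey the estimate of Lemma~\ref{lem:LR} (ii).

{\normalfont\textbf{ii.}}~$[\N,\gamma(B)]=\gamma\bigl(\sum_l[\chi_l,B]\bigr)$ for all $B=O_k(1)$.

{\normalfont\textbf{iii.}}~$\rho(n_0)=\rho(\gamma(\chi_0))$ for every translation-invariant state $\rho$.
\end{proposition}
\begin{proof}
Set
\[
Z(t)\coloneqq\E^{\I t\N_L}(\partial_\epsilon\N_L)\,\E^{-\I t\N_L},\qquad K_L\coloneqq-\frac1{2\pi}\int_0^{2\pi}t\,Z(t)\,\D t .
\]
Differentiating $\E^{2\pi\I\N_L}=1$ with respect to $\epsilon$ gives $\int_0^{2\pi}Z(t)\,\D t=0$. Integration by parts then yields
\[
\I\,[K_L,\N_L]=\frac1{2\pi}\int_0^{2\pi}t\,Z'(t)\,\D t=Z(2\pi)=\partial_\epsilon\N_L .
\]
So the unitary solution of $\partial_\epsilon U_L=\I K_LU_L$ with $U_L|_{\epsilon=0}=1$ satisfies
\begin{equation}\label{eq:conj}
\N_L=\sum_kU_L\,\chi_k\,U_L^{-1}.
\end{equation}

Apply Lemma~\ref{lem:LR} to the evolution under $\N_L$ for $0\leq t\leq2\pi$. It shows that $K_L$ is a sum of terms $O_k(1)$ that converge as $L\to\infty$. Apply the lemma again, now to $K_L$, and define $\gamma(A)\coloneqq\lim_LU_LA\,U_L^{-1}$. This gives continuity and (i). Since $U_L$ commutes with rotations of the ring, $\gamma$ commutes with translations.

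By \eqref{eq:conj}, $[\N_L,U_LA\,U_L^{-1}]=U_L\sum_l[\chi_l,A]\,U_L^{-1}$. For local $A$ we may pass to the limit term by term thanks to \eqref{eq:comm}, which gives (ii).

For (iii), evaluate \eqref{eq:conj} in $\rho$ and divide by $L$. A term at distance at least $m$ from the ends $\pm L/2$ differs from its infinite-volume version by at most $C\E^{-cm}+o(1)$ as $L\to\infty$. So the two sides tend to $\rho(n_0)$ and $\rho(\gamma(\chi_0))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham} (iii) and (iv)]
The Ising evolution enlarges supports by at most one site on each side. So $B_t\coloneqq\gamma\circ\iota_t\circ\gamma^{-1}(B)$ is $O_k(1)$, uniformly in $t\in\mathbb R$. By Proposition~\ref{prop:gamma}, $\partial_tB_t=\I[\N,B_t]$. By part (ii) this is within $C\kappa_k$ of $\I[Q,B_t]$. Duhamel's formula gives (iii).

Extend the Gibbs state of $Q$ to $\A$ by the tracial state outside the chain. This is a \textsc{kms} state for the evolution under $Q$. By (iii), every bulk limit point is a \textsc{kms} state for $\gamma\circ\iota_t\circ\gamma^{-1}$. The only such state is $\rho_\beta\circ\gamma^{-1}$.
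\end{proof}

\subsection{Heisenberg ground states}\label{s:xxz}
In this subsection $0<\epsilon<1$ is fixed. Let $\nu_\pm$ be the N\'eel product states, with $\nu_\pm(\sigma^z_k)=\pm(-1)^k$. A state in which neighbouring spins are antiparallel with probability one is a mixture of $\nu_\pm$, because an observable on an interval cannot connect the two alternating configurations of a larger interval. Define
\[
\langle\,\cdot\,\rangle_\pm\coloneqq\nu_\pm\circ\gamma^{-1}.
\]
These states are pure, and the shift exchanges them.

\begin{proposition}\label{prop:xxz}
The periodic ground states of the Heisenberg chain \eqref{eq:xxz} are exactly the mixtures of $\langle\,\cdot\,\rangle_+$ and $\langle\,\cdot\,\rangle_-$.
\end{proposition}
\begin{proof}
Let $\rho$ be translation invariant. We show that
\begin{equation}\label{eq:equiv}
\rho(\Pi_0)=p_\q\qquad\Longleftrightarrow\qquad\rho(n_0)=\tfrac12 .
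\end{equation}

\textit{Step i. From right to left.} Evaluate \eqref{eq:opineq} in $\rho$, with all $u_l=u$, and let $m\to\infty$. This gives $w(u)\,\rho(\pi^{\RR}_0(u))\leq\xi(u)$ for $|u|=1$. Both sides are continuous in $u$, with means $\rho(n_0)$ and $1/2$. If these means agree, then equality holds for all $u$. At $u=1$ it reads $\rho(\Pi_0)=p_\q$.

\textit{Step ii. From left to right.} Let $\Lambda(u)$ be an eigenvalue of $\tau(u)$ on a large ring. The corresponding eigenvalue of $\bar\tau(u)$ is $\Lambda(1/u^*)^*$. By \eqref{eq:ring} and \eqref{eq:phi} there is an annulus $\E^{-a}\leq|u|\leq\E^a$, independent of $L$, on which
\[
v(u)\coloneqq L\,\varphi(u)-\log|\Lambda(u)|
\]
is harmonic and $|v(u)+v(1/u^*)|\leq C$. By \eqref{eq:norm}, $v\geq-C$ on its inner half. So there is a constant $C'$ such that the harmonic function
\[
\tilde v(u)\coloneqq\tfrac12\bigl(v(u)-v(1/u^*)\bigr)-C'\log|u|
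\]
is nonnegative on $|u|=\E^{-a}$. It vanishes on $|u|=1$, so it is nonnegative in between.

By Harnack's inequality, its maximum $v_+$ and minimum $v_-$ on the circle $|u|=\E^{-a/2}$ satisfy $v_+\leq Cv_-$. The maximum principle gives $2sv_-/a\leq\tilde v(\E^{-s}u)\leq2sv_+/a$ for $|u|=1$ and $0\leq s\leq a/2$. Hence the derivative at $s=0$, which is
\[
L\,\xi(u)+\operatorname{Re}\frac{u\,\Lambda'(u)}{\Lambda(u)}+C',
\]
is at most $C$ times its value at $u=1$. Average over $u$. All operators involved are diagonal in one orthonormal basis, so the result is an operator inequality:
\[
\frac L2-\N_L\leq C\Bigl(L\,p_\q-\sum_k\Pi_k\Bigr)+C'' .
\]
Evaluating it in $\rho$ and letting $L\to\infty$ gives $\frac12-\rho(n_0)\leq C\bigl(p_\q-\rho(\Pi_0)\bigr)$. Step i showed that $\rho(n_0)\leq1/2$, so \eqref{eq:equiv} follows.

\textit{Step iii. Conclusion.} By Proposition~\ref{prop:gamma} (iii), $\rho(n_0)=1/2$ says that $\rho\circ\gamma$ gives probability $1/2$ to $\downarrow\uparrow$. Translation invariance gives $\uparrow\downarrow$ the same probability. So this happens if and only if $\rho\circ\gamma=(\nu_++\nu_-)/2$. Since $p_\q$ is an upper bound for $\rho(\Pi_0)$, the average of $\langle\,\cdot\,\rangle_\pm$ is the unique translation-invariant ground state.

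Ground states form a face, so both $\langle\,\cdot\,\rangle_\pm$ and all their mixtures are ground states. Conversely, let $\rho'$ be a periodic ground state. Its average over a period is the translation-invariant ground state. So $\rho'\circ\gamma$ gives probability zero to parallel neighbours, and is a mixture of $\nu_\pm$.
\end{proof}

By \cite[Proposition 1.3 and Theorem 1.4]{ADW20}, for each $\Delta>1$ the chain has a ground state of period two with magnetisation $(-1)^km$, where $m\neq0$. It is a mixture of the two translates $\langle\,\cdot\,\rangle_\pm$. Hence $\langle\sigma^z_k\rangle_+$ alternates in sign and is nonzero, as claimed in Remark iii.

\subsection{Convergence of the \textsf{q}-Jastrow state}\label{s:final}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\epsilon_0=1/\q$ and let $\epsilon$ vary over $[0,\epsilon_0]$. Let $\mathbb E$ be the normalised partial trace over the sites outside $[1,N]$, and define the state $\rho_N\coloneqq\bra{\Psi_N}\mathbb E(\,\cdot\,)\ket{\Psi_N}$ on $\A$. The top eigenvalue of $Q$ is simple, with a gap bounded below uniformly in $N$ and $\epsilon$. In particular $\rho_N$ is continuous in $\epsilon$. At $\epsilon=0$ we have $Q=\sum_{k=1}^{N-1}\chi_k$, with top eigenvector $\ket{\downarrow\uparrow\cdots\downarrow\uparrow}$.

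\textit{Step i. The dressed spins are sharp.} For $1\leq k\leq N$ let $B=\gamma(\sigma^z_k)$. It is hermitian and $O_k(1)$, with $B^2=1$. By Proposition~\ref{prop:gamma}, $[\N,B]=0$. So Theorem~\ref{thm:ham} (ii) gives $\|[Q,B]\|\leq C\kappa_k$.

Put $\hat B=\mathbb E(B)$. Then $\|B-\hat B\|\leq C\kappa_k$ and $[Q,\hat B]=\mathbb E([Q,B])$. Hence
\[
\bigl\|(Q-E_{\max})\,\hat B\ket{\Psi_N}\bigr\|\leq C\kappa_k .
\]
By the gap, the component of $\hat B\ket{\Psi_N}$ orthogonal to $\ket{\Psi_N}$ has norm at most $C\kappa_k$. That is, $\rho_N(\hat B^2)-\rho_N(B)^2\leq C\kappa_k^2$. Since $\mathbb E(B-\hat B)=0$, we also have $1=\rho_N(\hat B^2)+\rho_N\bigl((B-\hat B)^2\bigr)$. Together,
\begin{equation}\label{eq:var}
1-\rho_N\bigl(\gamma(\sigma^z_k)\bigr)^2\leq C\kappa_k^2\qquad\text{for all }\epsilon\in[0,\epsilon_0].
\end{equation}

\textit{Step ii. Their signs.} Suppose that the right-hand side of \eqref{eq:var} is less than one. Then $\rho_N(\gamma(\sigma^z_k))$ is a continuous function of $\epsilon$ without zeros. It therefore keeps the sign $(-1)^k$ that it has at $\epsilon=0$. Hence
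\begin{equation}\label{eq:sign}
1-(-1)^k\rho_N\bigl(\gamma(\sigma^z_k)\bigr)\leq2C\kappa_k^2 .
\end{equation}
If the right-hand side of \eqref{eq:var} is at least one, then \eqref{eq:sign} is trivial.

\textit{Step iii. Intervals.} Let $I'\subset[1,N]$ be an interval. By \eqref{eq:sign} and the union bound, the state $\rho_N\circ\gamma$ shows the configuration $\nu_+$ on all of $I'$, except with probability
\[
p\leq C\sum_{k\in I'}\kappa_k^2\leq C\bigl(|I'|/N^2+\E^{-c\,d(I')}\bigr).
\]
A density matrix that gives weight $1-p$ to a unit vector is within $2\sqrt p$ of the corresponding pure state in trace norm. So for $A'\in\A_{I'}$,
\begin{equation}\label{eq:interval}
\bigl|(\rho_N\circ\gamma-\nu_+)(A')\bigr|\leq C\,\|A'\|\,\bigl(\sqrt{|I'|}/N+\E^{-c\,d(I')}\bigr).
\end{equation}
This remains true for intervals not contained in $[1,N]$ if we set $d(I')=0$ for them.

\textit{Step iv. Undressing.} Let $A\in\A_I$. Then
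\[
\bra{\Psi_N}A\ket{\Psi_N}-\langle A\rangle_+=(\rho_N\circ\gamma-\nu_+)\bigl(\gamma^{-1}(A)\bigr).
\]
By Proposition~\ref{prop:gamma} (i), $\gamma^{-1}(A)=\sum_{m\geq0}A_m$, where $A_m$ is supported within distance $m$ of $I$ and $\|A_m\|\leq C\|A\|\E^{-cm}$. Apply \eqref{eq:interval} to each $A_m$, with $|I'|=|I|+2m$ and $d(I')=\max(d(I)-m,0)$. Summing over $m$ gives \eqref{eq:main}.
\end{proof}

\appendix
\section{The adjoint block}\label{s:app}
We prove Lemma~\ref{lem:B}. If $e$ is the matrix unit in position $(i,j)$, the $(k,l)$ entry of $R^{-1}e\,R$ is $(R^{-1})_{ki}R_{jl}$. The coordinates of a matrix $Y$ along $e^1,e^2,e^3$ are $Y_{12}$, $Y_{11}-Y_{22}$ and $Y_{21}$. Using \eqref{eq:blocks} and $f\bar f+g\bar g=1$, we find
\begin{align*}
\mathbb B(u)&=\begin{pmatrix}\diag(f,\bar f)&(ug-\bar g)\,\sigma^+&0\\\bar fg\,\sigma^-&f\bar f&f\bar g\,\sigma^+\\0&(u^{-1}\bar g-g)\,\sigma^-&\diag(\bar f,f)\end{pmatrix}\\
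&=\frac{1-u}{(u-\epsilon^2)(1-\epsilon^2u)}\begin{pmatrix}\epsilon\diag(\epsilon^2u-1,u-\epsilon^2)&(1-\epsilon^4)\,u\,\sigma^+&0\\\epsilon(1-\epsilon^2)\,\sigma^-&\epsilon^2(u-1)&-\epsilon(1-\epsilon^2)\,u\,\sigma^+\\0&-(1-\epsilon^4)\,\sigma^-&\epsilon\diag(u-\epsilon^2,\epsilon^2u-1)\end{pmatrix}.
\end{align*}
At $\epsilon=0$ only the entries $(1,2)$ and $(3,2)$ survive, so a product of two such matrices vanishes.

Now let $\epsilon>0$ and $\lambda=(1-\epsilon^2)\sqrt{1+\epsilon^2}$. The operator $S\,\mathbb B(u)\,S^{-1}$ acts on the basis vectors $(1,\downarrow)$ and $(3,\uparrow)$ by $\bar f$. On the pairs $(1,\uparrow),(2,\downarrow)$ and $(2,\uparrow),(3,\downarrow)$ it acts by
\[
\frac{\bar f}{u-\epsilon^2}\begin{pmatrix}\epsilon^2u-1&\lambda u\\\lambda/\epsilon&\epsilon(u-1)\end{pmatrix},\qquad
\frac{\bar f}{u-\epsilon^2}\begin{pmatrix}\epsilon(u-1)&-\lambda u\\-\lambda/\epsilon&\epsilon^2u-1\end{pmatrix}.
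\]
If $|u|=1/\epsilon$, then $u^*=1/(\epsilon^2u)$. This gives $|\epsilon^2u-1|=\epsilon|u-1|$, so $|\bar f|=1$. It also shows that the two rows of each matrix are orthogonal. Without the prefactor, each row has squared length
\[
|\epsilon^2u-1|^2+\lambda^2/\epsilon^2=|\epsilon^2u-1|^2+(1-\epsilon^4)(|u|^2-1)=|u-\epsilon^2|^2 .
\]
Hence all four blocks are unitary. \qed

\end{document}
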